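\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fcsp}{{\mathfrak{csp}}}
\newcommand{\wZ}{\widehat{Z}}
\newcommand{\rd}{{\rm d}}
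\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Frame}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Legendrian cone structures and chord polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nondegenerate Legendrian cone structure on a holomorphic contact manifold either is modeled on a subadjoint variety or has a natural holomorphic affine connection. Isotriviality is not assumed. The main step is to show, by an a priori estimate for chords, that each connected component of the space of nondegenerate Legendrian submanifolds of projective space is an affine variety.
\end{abstract}

\maketitle

\section{Introduction}

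Manifolds, bundles, maps and connections are holomorphic unless we say otherwise.

Let $M$ be a connected complex manifold of dimension $2n+3\ge 5$ with a contact structure $D\subset T_M$. We write $\theta:T_M\to L:=T_M/D$ for the projection and $\omega(\xi,\eta)=\theta([\xi,\eta])$ for the $L$-valued symplectic form on $D$. Fix a symplectic vector space $(V,\sigma)$ of dimension $2n+2$. The linear isomorphisms $V\to D_x$ under which $\omega_x$ is proportional to $\sigma$ form the \emph{contact frame bundle} $\Fr(M,D)$. It is a principal bundle for the conformal symplectic group $\CSp(V)=\C^\times\cdot\Sp(V)$.

\begin{definition}\label{d.basic}
\begin{itemize}
\item[(1)] A \emph{Legendrian submanifold} is a connected nonsingular projective variety $Z\subset\BP V$ whose affine cone $\wZ$ has a Lagrangian tangent space $T_v\subset V$ at every nonzero point $v$. It is \emph{nondegenerate} if $\wZ$ spans $V$. Its stabilizer in $\CSp(V)$ is denoted by $G^Z$, with Lie algebra $\fg^Z$.
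\item[(2)] A nondegenerate Legendrian submanifold is \emph{subadjoint} if it is a single $G^Z$-orbit.
\item[(3)] A \emph{nondegenerate Legendrian cone structure} on $M$ is a closed submanifold $\sC\subset\BP D$, submersive over $M$, each of whose fibers $\sC_x\subset\BP D_x$ is a nondegenerate Legendrian submanifold. It is \emph{$Z$-isotrivial} if every $\sC_x$ is the image of $Z$ under some contact frame. These frames then form a principal $G^Z$-bundle $\pi:\sP\to M$.
\end{itemize}
\end{definition}

Such structures arise from the tangent directions of contact lines on Fano contact manifolds \cite{Ke}. When $Z$ is subadjoint, a $Z$-isotrivial structure is a parabolic contact structure and has a canonical Cartan connection \cite[Section 4.2]{CS}. For the other models, Hwang proved the following \cite[Theorem 1.6]{Hw}.

\begin{theorem}[Hwang]\label{t.Hwang}
Let $\sC$ be $Z$-isotrivial, where $Z$ is nondegenerate and not subadjoint. Put $T^\pi=\Ker\rd\pi$ and $\sD=(\rd\pi)^{-1}D\subset T_\sP$. Then $\sD=T^\pi\oplus\sH$ for some subbundle $\sH$.
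\end{theorem}

This theorem has two limitations, both pointed out in \cite{Hw}. First, $\sH$ need not be $G^Z$-invariant, so it does not give a connection on any bundle over $M$. Second, the method needs a $G$-structure and so applies only to isotrivial structures. Legendrian submanifolds do have moduli (every compact Riemann surface occurs \cite{Br}), so isotriviality is a real restriction.

Since then, Hwang and The \cite{HT} have studied the symmetries of Legendrian cone structures in dimension five through $(2,3,5)$-distributions. The homogeneity of Fano contact manifolds, which motivated \cite{Hw}, has been proved in \cite{OA} and \cite{HLW}; see also \cite{Fu}. Those proofs use rational curves on a projective manifold, and they play no role here. We know of no earlier construction of a connection for arbitrary Legendrian cone structures. Our main result provides one.

\begin{theorem}\label{t.main}
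Let $\sC\subset\BP D$ be any nondegenerate Legendrian cone structure on $M$. Then either $\sC$ is $Z$-isotrivial for a subadjoint variety $Z$, or no fiber of $\sC$ is subadjoint. In the second case, $\sC$ determines in a natural way
\begin{itemize}
\item[(1)] a splitting $s:L\to T_M$ of $\theta$; and
\item[(2)] a principal connection on $\Fr(M,D)$.
\end{itemize}
Hence $M$ has a natural affine connection for which $D$, $s(L)$ and $\omega$ are parallel.
\end{theorem}

Here \emph{natural} means that every isomorphism between two such structures, defined on any open sets, preserves these objects. The construction involves an algebraic normalization, which is chosen once for each deformation type of Legendrian submanifolds and does not depend on $M$ or $\sC$. The subadjoint case must be excluded: adjoint varieties contain rational curves and so have no affine connection.

In the isotrivial case we recover Theorem \ref{t.Hwang}, with $\sH=\sH^+\cap\sD$, from the following.

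\begin{corollary}\label{c.iso}
In the setting of Theorem \ref{t.Hwang}, the following hold.
\begin{itemize}
\item[(1)] There is a natural splitting $T_\sP=T^\pi\oplus\sH^+$ and a natural absolute parallelism on $\sP$. If $G^Z$ is reductive, $\sH^+$ can be taken to be a principal connection.
\item[(2)] For every $Z$, there is a nondegenerate Legendrian submanifold $Z_0$ in the closure of the orbit $\Sp(V)\cdot Z$ such that $G^{Z_0}$ is reductive, $G^Z\subset G^{Z_0}$, and $\sP\times_{G^Z}G^{Z_0}$ has a natural principal connection.
\end{itemize}
\end{corollary}

Part (1) can also be obtained by combining the results of \cite{Hw} with Morimoto's theory \cite{Mr}. That theory does not give Theorem \ref{t.main}, since an invariant normalization need not exist when the structure group is not reductive, and there is no structure group at all when $\sC$ is not isotrivial. We get around this with a global result on Legendrian submanifolds.

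\begin{theorem}\label{t.affine}
In the Hilbert scheme of $\BP V$, every connected component of the locus of nondegenerate Legendrian submanifolds, with its reduced structure, is an affine variety.
\end{theorem}

The two theorems have the following consequences.

\begin{corollary}\label{c.global}
Let $S\subset M$ be a closed analytic subset of codimension at least $2$, possibly empty, and let $\sC$ be a nondegenerate Legendrian cone structure on $M\setminus S$.
\begin{itemize}
\item[(1)] $\sC$ extends uniquely to a nondegenerate Legendrian cone structure on $M$.
\item[(2)] If $M$ contains a rational curve, or if $M$ is compact K\"ahler, then $\sC$ is $Z$-isotrivial for a subadjoint variety $Z$.
\end{itemize}
\end{corollary}

To prove Theorem \ref{t.affine}, we attach to $Z$ its \emph{chord polynomial}
$$\prod_{v,w\in\wZ,\ v+w=u}\bigl(z-\sigma(v,w)\bigr),\qquad u\in V,\ z\in\C .$$
The function $\sigma(v,w)^2$ on chords, and its norm, which is the constant term of this polynomial up to sign, were used by Ye \cite{Ye} to bound the codegree of $Z$. What is new here is that the whole polynomial depends \emph{properly} on $Z$: a family with bounded chord polynomials cannot acquire singularities. This is proved in Sections \ref{s.compact} and \ref{s.chord}. In Section \ref{s.connection} we combine it with Hwang's characterization of subadjoint varieties by contact prolongations. Affineness lets us choose a normalization for all $Z$ in a component at once, and average it over a compact form of $\Sp(V)$. The corollaries are proved in Section \ref{s.appl}.

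\section{A compactness criterion for Legendrian submanifolds}\label{s.compact}

A Legendrian submanifold is nondegenerate exactly when it is not linear \cite[Proposition 3.4 (1)]{Hw}. In the Hilbert scheme, being nonsingular, connected and nonlinear is an open condition, and the Legendrian condition is closed in this open set. From now on $\sL$ denotes a connected component of the resulting locally closed set, with the reduced structure. It is a quasi-projective variety, possibly reducible, with an action of $\CSp(V)$. Compactness and convergence refer to the classical topology.

Fix a Hermitian inner product on $V$ for which some symplectic basis is orthonormal. Then $|a|=\max_{|e|=1}|\sigma(a,e)|$. If $T\subset V$ is Lagrangian, so is its Hermitian complement $T^\perp$, and
\begin{equation}\label{e.dist}
\dist(a,T)=\max\{|\sigma(\xi,a)| : \xi\in T,\ |\xi|=1\}.
\end{equation}
The goal of this section is the following criterion.

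\begin{theorem}\label{t.compact}
For each $\gamma>0$, the set of $Z\in\sL$ satisfying
\begin{equation}\label{e.cubic}
|v|\,|\sigma(v,w)|\le\gamma\,|v+w|^3\quad\text{for all }v,w\in\wZ
\end{equation}
is relatively compact in $\sL$.
\end{theorem}

As $\wZ=-\wZ$, we may replace $v+w$ by $v-w$ in \eqref{e.cubic}. We shall compare \eqref{e.cubic} with the following quantitative form of smoothness.

\begin{definition}\label{d.regular}
Let $0<r\le 1/4$. A Legendrian submanifold $Z$ is \emph{$r$-regular} if for each unit vector $v\in\wZ$ there is a holomorphic map
$$h:\{x\in T_v: |x|<r\}\to T_v^\perp,\qquad h(0)=0,\quad \rd h_0=0,\quad\|\rd h\|\le1,$$
whose graph $\{v+x+h(x)\}$ lies in $\wZ$ and contains every point of $\wZ$ at distance less than $r$ from $v$.
\end{definition}

All points of such a graph have norm at least $1/2$. The universal family over $\sL$ is smooth and proper. So, by the implicit function theorem with parameters, the members of any compact subset of $\sL$ are $r$-regular for a common $r$.

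For $h$ as above, consider the path $y(t)=v+tx+h(tx)$ in $\wZ$. We have $\sigma(y,y')=0$, because both vectors lie in $T_y$. As $T_v$ and $T_v^\perp$ are Lagrangian,
\begin{equation}\label{e.path}
\frac{\rd}{\rd t}\sigma(v,y)=\sigma(v-y,y')=-t\,\sigma\bigl(x,\rd h_{tx}(x)\bigr)-\sigma\bigl(h(tx),x\bigr).
\end{equation}

\begin{lemma}\label{l.estimates}
Let $Z$ be $r$-regular, let $v,w\in\wZ$ with $v\ne0$, and put $u=v+w$. Then
\begin{itemize}
\item[(i)] $|v|\dist(u,T_v)\le|u|^2/r$;
\item[(ii)] $|v|\,|\sigma(v,w)|\le|u|^3/r^2$;
\item[(iii)] $|\sigma(v,w)|\le|u|^2/r$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity assume $|v|=1$. Both $\dist(u,T_v)$ and $|\sigma(v,w)|=|\sigma(v,u)|$ are at most $|u|$. This gives (i) and (ii) when $|u|\ge r$.

If $|u|<r$, then $-w=v+x+h(x)$ with $|x|\le|u|$. The Schwarz lemma gives $\|\rd h_x\|\le|x|/r$, hence $|h(x)|\le|x|^2/(2r)$. This proves (i). It also bounds the right side of \eqref{e.path} by $3t^2|x|^3/(2r)$, and integration over $0\le t\le1$ proves (ii). Finally, (iii) follows by multiplying (ii) with $|\sigma(v,w)|\le|u|$.
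\end{proof}

\begin{lemma}\label{l.converse}
If $Z$ satisfies \eqref{e.cubic}, then it is $r$-regular for some $r$ depending only on $\gamma$.
\end{lemma}

\begin{proof}
Let $v\in\wZ$ be a unit vector. Write the germ of $\wZ$ at $v$ as the graph of $h(x)=h_2(x,x)+O(|x|^3)$, where $h_2:T_v\times T_v\to T_v^\perp$ is symmetric and bilinear. Below, $C_1$ and $C_2$ are absolute constants.

\emph{Step 1: a curvature bound.} Since the graph is Lagrangian, $\sigma(\xi,\rd h_x(\eta))$ is symmetric in $\xi,\eta\in T_v$. So the trilinear form $\sigma(\xi,h_2(\eta,\zeta))$ is totally symmetric. By \eqref{e.path},
$$\sigma(v,y(t))=-\tfrac13t^3\sigma(x,h_2(x,x))+O(t^4).$$
Thus \eqref{e.cubic} gives $|\sigma(x,h_2(x,x))|\le3\gamma|x|^3$. Polarization and \eqref{e.dist} bound $\|h_2\|$ by an absolute multiple of $\gamma$. By homogeneity, the second fundamental form of $\wZ\setminus\{0\}\subset V$ has norm at most $C_1\gamma/|y|$ at every point $y$.

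\emph{Step 2: graphs of a definite size.} Let $r_v$ be the supremum of the radii, at most $1/4$, of balls in $T_v$ to which $h$ extends with $\|\rd h\|\le1$. Over this ball the graph lies in $\wZ\cap\{|y|\ge1/2\}$. As its slope is at most $1$, Step 1 gives $\|\rd^2h\|\le C_2\gamma$, and so $\|\rd h_x\|\le C_2\gamma|x|$.

Put $r_0=\min\{1/4,1/(2C_2\gamma)\}$ and suppose $r_v<r_0$. Then $h$ and $\rd h$ extend continuously to the closed ball, with $\|\rd h\|\le1/2$. At each boundary point of the graph, the tangent space of $\wZ$ therefore projects isomorphically to $T_v$. The implicit function theorem continues $h$ to a larger ball with $\|\rd h\|\le 1$, a contradiction. Hence $r_v\ge r_0$.

\emph{Step 3: distance to tangent spaces.} Let $w\in\wZ$ and $\delta=|w-v|>0$. Suppose $\delta\le r_0$. For $|x|<\delta$, the point $y=v+x+h(x)$ satisfies $|y|\ge1/2$ and $|y-w|\le3\delta$. So $|\sigma(y,w)|\le54\gamma\delta^3$ by \eqref{e.cubic}. Cauchy's estimate at $x=0$ gives $|\sigma(\xi,w)|\le54\gamma\delta^2$ for unit vectors $\xi\in T_v$. By \eqref{e.dist}, $\dist(w,T_v)\le54\gamma\delta^2$. If instead $\delta>r_0$, then $\dist(w,T_v)\le\delta\le\delta^2/r_0$. Putting $b=\max\{54\gamma,1/r_0\}$ and rescaling, we obtain
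\begin{equation}\label{e.reach}
|y|\dist(w-y,T_y)\le b\,|w-y|^2\quad\text{for all }y,w\in\wZ,\ y\neq0.
\end{equation}

\emph{Step 4: there is only one sheet.} Put $r=\min\{r_0,1/(6b)\}$, and let $w\in\wZ$ satisfy $|w-v|<r$. Let $x$ be the orthogonal projection of $w-v$ to $T_v$ and let $y=v+x+h(x)$. Then $w-y\in T_v^\perp$ and $|w-y|\le2r$. Since $T_y$ has slope at most $1$ over $T_v$, we have $\dist(w-y,T_y)\ge|w-y|/\sqrt2$. Now \eqref{e.reach} gives
$$\frac{|w-y|}{2\sqrt2}\le2br\,|w-y|\le\frac{|w-y|}{3}.$$
Thus $w=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.compact}]
Let $Z_j\in\sL$ be a sequence satisfying \eqref{e.cubic}. By Lemma \ref{l.converse}, all $Z_j$ are $r$-regular for one $r$. They have the same Hilbert polynomial. After passing to a subsequence, they converge in the Hilbert scheme to a subscheme $Y$, and in the Hausdorff metric to a closed set $Z'$. As the universal family is closed, $Z'$ lies in the support of $Y$.

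Let $v$ be a unit vector in the cone over $Z'$, and choose unit vectors $v_j\in\wZ_j$ tending to $v$. Along a further subsequence the spaces $T_{v_j}$ converge, and by Montel's theorem so do the maps $h_j$ of Definition \ref{d.regular}, with all derivatives. Within distance $r$ of $v_j$, the cone $\wZ_j$ consists of the graph of $h_j$ alone. So near $v$ the cone over $Z'$ is the limit graph, which is a Lagrangian submanifold.

Cover $Z'$ by finitely many such neighborhoods. We find that $Z'$ is a compact complex submanifold and that, along a subsequence, $Z_j$ is the image of a $C^\infty$-embedding $Z'\to\BP V$ tending to the inclusion in the $C^1$-topology. In particular $Z'$ is connected and Legendrian. For large $j$, the diffeomorphism $Z'\to Z_j$ preserves the orientation, the hyperplane class and the Chern classes of the tangent bundle. By the Hirzebruch--Riemann--Roch theorem, $Z'$ has the same Hilbert polynomial as $Z_j$, hence as $Y$.

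Since $Z'$ is a closed subscheme of $Y$, it follows that $Y=Z'$. This variety is not linear, by its Hilbert polynomial. So it is a nondegenerate Legendrian submanifold. Being a limit of points of the component $\sL$, it belongs to $\sL$.
\end{proof}

\section{Chord polynomials and affineness}\label{s.chord}

For $Z\in\sL$, consider the two maps
$$\mu:\wZ\times\wZ\to V,\quad\mu(v,w)=v+w,\qquad\phi:\wZ\times\wZ\to\C,\quad\phi(v,w)=\sigma(v,w).$$
The variety $\wZ\times\wZ$ is irreducible of dimension $2n+2$. Let $\Tan(Z)\subset V$ be the union of the tangent spaces $T_v$. It is a closed cone of dimension at most $2n+1$ containing $\wZ$. Let $U_Z$ be the set of regular values of $\mu$ in $V\setminus\Tan(Z)$.

For $m\ge1$ put $\BT=\bigoplus_{k=1}^m\Sym^{2k}V^\vee$. If $g\in\CSp(V)$ multiplies $\sigma$ by $\chi(g)$, let it act on $t=(t_k)\in\BT$ by
$$(g\cdot t)_k(u)=\chi(g)^k\,t_k(g^{-1}u).$$
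Scalars act trivially. The main result of this section is the following.

\begin{theorem}\label{t.tau}
There are an integer $m\ge1$ and a $\CSp(V)$-equivariant morphism $\tau:\sL\to\BT$ with the following properties.
\begin{itemize}
\item[(1)] For each $Z\in\sL$, the set $U_Z$ is Zariski open and dense, $\mu$ is an unramified covering of degree $m$ over it, and
$$\prod_{(v,w)\in\mu^{-1}(u)}\bigl(z-\sigma(v,w)\bigr)=z^m+\sum_{k=1}^m\tau_k(Z)(u)\,z^{m-k}\qquad(u\in U_Z).$$
\item[(2)] $\tau$ is injective.
\item[(3)] $\tau$ is finite.
\end{itemize}
\end{theorem}

A variety which is finite over a vector space is affine, so Theorem \ref{t.affine} follows from (3).

We shall use the identity
\begin{equation}\label{e.dphi}
\rd\phi=\sigma(v-w,\rd u),\qquad u=v+w,
\end{equation}
valid where $v,w\ne0$. It follows at once from $\sigma(v,\rd v)=\sigma(w,\rd w)=0$. This is a form of the center--chord relation of semiclassical mechanics \cite{Be}. We also use that a morphism of complex varieties is proper if it is proper in the classical topology \cite[Expos\'e XII, Proposition 3.2]{SGA}.

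The next lemma is known; see \cite[Proposition 17]{LM} and \cite[Lemma 2.2]{Ye}. It has a short proof in our setting.

\begin{lemma}\label{l.dominant}
The map $\mu$ is dominant.
\end{lemma}

\begin{proof}
As $\wZ$ spans $V$, there is a point at which $\phi\ne0$. If $\mu$ is not dominant, this point lies on an irreducible component $F$ of a fiber with $\dim F>0$. By Lemma \ref{l.estimates} (iii), $\phi$ is bounded on the affine variety $F$, hence is a nonzero constant. Then Lemma \ref{l.estimates} (ii) shows that $F$ is bounded, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tau} {\rm (1)} and {\rm (2)}]
The set $\sU=\{(Z,u):u\notin\Tan(Z)\}$ is Zariski open in $\sL\times V$, because the universal family is smooth and proper. It is connected, as it maps openly onto $\sL$ with connected fibers. Put
$$\sY=\{(Z,v,w): v,w\in\wZ,\ (Z,v+w)\in\sU\}.$$
On $\sY$ both $v$ and $w$ are nonzero, so $\sY$ is smooth over $\sL$ of relative dimension $2n+2$.

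The morphism $\sY\to\sU$ is affine, since $\sY$ is closed in $\sU\times V$. Over a compact subset of $\sU$, the function $\dist(u,\Tan(Z))$ has a positive lower bound and all $Z$ are $r$-regular for one $r$. So $|v|$ is bounded there by Lemma \ref{l.estimates} (i). Thus $\sY\to\sU$ is proper, hence finite. Over each point of $\sL$ it is a finite map between nonsingular varieties of equal dimension, and so is flat. By the fiberwise flatness criterion, $\sY\to\sU$ is flat. Its degree $m$ is constant, and $m\geq 1$ by Lemma \ref{l.dominant}.

Let $z^m+\sum\tau_kz^{m-k}$ be the characteristic polynomial of multiplication by $\phi$ on this finite flat covering. The $\tau_k$ are regular functions on $\sU$. For fixed $Z$, the function $\tau_k(Z,\cdot)$ is homogeneous of degree $2k$, and it is locally bounded on $V$ by Lemma \ref{l.estimates} (iii). By Riemann's extension theorem it is a polynomial $\tau_k(Z)\in\Sym^{2k}V^\vee$. Given $Z_0\in\sL$, the coefficients of a form of degree $2k$ are linear combinations of its values at finitely many points outside $\Tan(Z_0)$. Hence $\tau_k(Z)$ depends regularly on $Z$ near $Z_0$. The formula in (1) holds by construction, and it implies equivariance.

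Suppose $\tau(Z)=\tau(Z')$. Over a small ball $B\subset U_Z\cap U_{Z'}$, choose a branch $(v(u),w(u))$ of $\mu^{-1}$ for $Z$. The function $\sigma(v(u),w(u))$ is a root of the common polynomial. So it equals $\sigma(v'(u),w'(u))$ on $B$ for some branch $(v',w')$ for $Z'$. By \eqref{e.dphi}, $v-w=v'-w'$, and therefore $v=v'$. The set $v(B)$ is open in $\wZ$ and lies in $\wZ'$. Thus $Z=Z'$.
\end{proof}

The key to (3) is that a quadratic bound for $\phi$ improves itself to the cubic bound \eqref{e.cubic}. Smoothness of $Z$ enters only qualitatively, so the constant does not depend on $Z$.

\begin{proposition}\label{p.apriori}
Let $Z\in\sL$, and suppose that $|\sigma(v,w)|\le c\,|v+w|^2$ for all $v,w\in\wZ$. Then \eqref{e.cubic} holds with $\gamma=2^9m^2c^2+c$.
\end{proposition}

\begin{proof}
By density and homogeneity, it is enough to treat a pair $(v_0,w_0)$ such that $u_0=v_0+w_0$ is a unit vector in $U_Z$. Let $e\in V$ be a unit vector and put $u(t)=u_0+te$. The set $\Sigma=\{t\in\C:u(t)\notin U_Z\}$ is finite and does not contain $0$. Near each point outside $\Sigma$ we have $m$ holomorphic branches $(v_i(t),w_i(t))$ of $\mu^{-1}(u(t))$. Put $F_i=\phi(v_i,w_i)^2$. By hypothesis and by \eqref{e.dphi},
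\begin{equation}\label{e.F}
|F_i|\le c^2(1+|t|)^4,\qquad F_i'=2\,\sigma(v_i,w_i)\,\sigma(v_i-w_i,e).
\end{equation}

The function $N(t)=\max_i|F_i'(t)|$ is well defined, continuous and subharmonic on $\C\setminus\Sigma$. Our $Z$ is $r$-regular for some $r$. Applying Lemma \ref{l.estimates} (ii) to $(v_i,w_i)$ and to $(w_i,v_i)$, we get $N(t)\le4|u(t)|^3/r^2$. So $N$ is bounded near each point of $\Sigma$, and extends to a subharmonic function on $\C$. Therefore
\begin{equation}\label{e.max}
N(0)\le\max_{|t|=R}N(t)
\end{equation}
for every circle $|t|=R$ missing $\Sigma$. We make no further use of $r$.

By Theorem \ref{t.tau} (1), $\prod_i(y-F_i(t))$ is a polynomial in $(t,y)$, monic in $y$. Let $Q(t,y)$ be its square-free part, again monic in $y$, of degree at most $m$ in $y$. By \eqref{e.F} and continuity, the roots of $Q(t,\cdot)$ have modulus at most $c^2(1+|t|)^4$ for all $t$. So the discriminant of $Q$ with respect to $y$ is a nonzero polynomial in $t$ of degree at most $4m(m-1)$.

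Put $\epsilon=1/(8m^2)$. Since $4m(m-1)\cdot2\epsilon<1$, there is $R\in[1,2]$ such that the circle $|t|=R$ misses $\Sigma$ and has distance at least $\epsilon$ from every zero of the discriminant. Let $|t_0|=R$. Each germ $F_i$ at $t_0$ extends, as a root of $Q$, to the disc $|t-t_0|<\epsilon$. On this disc $|t|\le3$, so $|F_i|\le2^8c^2$. Cauchy's estimate gives $|F_i'(t_0)|\le2^{11}m^2c^2$. By \eqref{e.max} and \eqref{e.F},
$$|\sigma(v_0,w_0)|\,|\sigma(v_0-w_0,e)|\le2^{10}m^2c^2.$$
Taking the maximum over $e$, we get $|\sigma(v_0,w_0)|\,|v_0-w_0|\le2^{10}m^2c^2$. The proposition now follows from $2|v_0|\le|v_0-w_0|+1$ and $|\sigma(v_0,w_0)|\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tau} {\rm (3)}]
Let $K\subset\BT$ be compact. The roots of a monic polynomial are bounded in terms of its coefficients. So there is $c$ such that $|\sigma(v,w)|\le c|v+w|^2$ whenever $Z\in\tau^{-1}(K)$, $v,w\in\wZ$ and $v+w\in U_Z$. By density, this holds for all $v,w\in\wZ$. By Proposition \ref{p.apriori} and Theorem \ref{t.compact}, the closed set $\tau^{-1}(K)$ is compact. Thus $\tau$ is proper. Being injective, it is finite.
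\end{proof}

\section{Contact prolongations and the natural connection}\label{s.connection}

In this section we prove Theorem \ref{t.main}. We first construct the normalization.

\begin{definition}\label{d.p}
Let $\fp$ be the $\CSp(V)$-module of linear maps $A:V\to\fcsp(V)$, $u\mapsto A_u$, for which there is $a\in V$ with
$$A_u(v)-A_v(u)=\sigma(u,v)\,a\quad\text{for all }u,v\in V.$$
For $t\in\BT$, define $\rho(t):\fp\to\Hom(V,\BT)$ by $\rho(t)(A)(u)=A_u\cdot t$.
\end{definition}

Put $\lambda(u)=\frac{2}{\dim V}\tr A_u$, so that $\sigma(A_uv,y)+\sigma(v,A_uy)=\lambda(u)\sigma(v,y)$. Pairing the identity in Definition \ref{d.p} with $y$ and summing cyclically over $u,v,y$ gives $\sigma\wedge(\sigma(a,\cdot)-\lambda)=0$. As $\dim V\ge4$, we get $\sigma(a,\cdot)=\lambda$. So the elements of $\fp$ with values in a subalgebra $\fg\subset\fcsp(V)$ are exactly the \emph{contact prolongations} of $\fg$ in the sense of \cite[Definition 2.1]{Hw}.

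We need the following known facts about a nondegenerate Legendrian submanifold $Z$.
\begin{itemize}
\item[(F1)] If $\fg^Z$ has a nonzero contact prolongation, then $Z$ is subadjoint \cite[Theorem 3.1]{Hw}.
\item[(F2)] Every element of $\GL(V)$ preserving $\wZ$ lies in $\CSp(V)$ (\cite{Bu}; see \cite[Proposition 3.5]{Hw}).
\item[(F3)] If $Z$ is subadjoint, there is a simple Lie algebra with a contact grading $\fs=\fs_{-2}\oplus\dots\oplus\fs_2$ such that $V=\fs_{-1}$ is an irreducible $\fs_0$-module, $\sigma$ is the bracket into $\fs_{-2}$, and $Z$ is the highest weight orbit (\cite[Theorem 11]{LM}; see \cite[Section 1]{Hw}).
\end{itemize}

\begin{lemma}\label{l.kernel}
For $Z\in\sL$, the map $\rho(\tau(Z))$ is injective if and only if $Z$ is not subadjoint.
\end{lemma}

\begin{proof}
Since $\tau$ is injective and equivariant, the stabilizer of $\tau(Z)$ is $G^Z$. So the kernel of $\rho(\tau(Z))$ is the space of contact prolongations of $\fg^Z$. By (F1), it vanishes if $Z$ is not subadjoint.

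If $Z$ is subadjoint, use (F3) and write $[u,v]=\sigma(u,v)\zeta$ with $\zeta\in\fs_{-2}$. For $0\ne y\in\fs_1$, let $A_u\in\fg^Z$ be the action of $[y,u]\in\fs_0$. The Jacobi identity gives $A_u(v)-A_v(u)=\sigma(u,v)[y,\zeta]$, and $[y,\zeta]\ne0$. So $A$ is a nonzero element of the kernel.
\end{proof}

\begin{lemma}\label{l.dichotomy}
If $\sL$ contains a subadjoint variety, then $\sL$ is a single $\CSp(V)$-orbit.
\end{lemma}

\begin{proof}
By Lemma \ref{l.kernel}, the subadjoint members form a closed subset of $\sL$. As $\sL$ is connected, it suffices to show that the $\CSp(V)$-orbit of a subadjoint $Z$ is open in $\sL$.

By (F3) and the Borel--Weil--Bott theorem, $H^1(Z,\sO_Z)=H^1(Z,T_Z)=0$ and $H^0(Z,\sO(1))=V^\vee$. The Euler sequence and the normal bundle sequence then show that $\mathfrak{gl}(V)\to H^0(Z,N_{Z/\BP V})$ is surjective. So $\GL(V)\cdot Z$ is open in the Hilbert scheme.

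Suppose $gZ\in\sL$ with $g\in\GL(V)$. By (F3), $G^Z$ has a connected semisimple subgroup $H\subset\Sp(V)$ acting irreducibly on $V$. By (F2) applied to $gZ$, the group $gHg^{-1}$ lies in $\CSp(V)$, hence in $\Sp(V)$. So $H$ preserves both $\sigma$ and $g^*\sigma$. By Schur's lemma, $g\in\CSp(V)$.
\end{proof}

\begin{proposition}\label{p.Lambda}
If $\sL$ contains no subadjoint variety, there is a $\CSp(V)$-equivariant polynomial map
$$\Lambda:\BT\to\Hom\bigl(\Hom(V,\BT),\fp\bigr)$$
such that $\Lambda(t)\circ\rho(t)={\rm Id}_\fp$ for all $t\in\tau(\sL)$.
\end{proposition}

\begin{proof}
Regard $\rho(t)$ as a matrix with entries linear in $t$. By Lemma \ref{l.kernel}, its minors $\Delta_I$ of size $\dim\fp$ have no common zero on $\tau(\sL)$. By Theorem \ref{t.tau} (3), the set $\tau(\sL)$ is Zariski \emph{closed} in $\BT$. The Nullstellensatz therefore gives polynomials $q_I$ with $\sum q_I\Delta_I=1$ on $\tau(\sL)$. Cramer's rule gives polynomial matrices $B_I$ with $B_I\rho=\Delta_I\,{\rm Id}_\fp$. So $\Lambda_0=\sum q_IB_I$ is a left inverse of $\rho$ on $\tau(\sL)$.

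Let $K$ be a maximal compact subgroup of $\Sp(V)$, with Haar measure of mass one. Put
$$\Lambda(t)=\int_Kg^{-1}\circ\Lambda_0(g\cdot t)\circ g\ \rd g.$$
Since $\rho(g\cdot t)=g\circ\rho(t)\circ g^{-1}$ and $\tau(\sL)$ is $K$-stable, $\Lambda$ is again a left inverse on $\tau(\sL)$. It is polynomial and $K$-equivariant, hence $\Sp(V)$-equivariant. A scalar $c\in\C^\times$ acts trivially on $\BT$ and by $c^{-1}$ on both $\fp$ and $\Hom(V,\BT)$. So $\Lambda$ is $\CSp(V)$-equivariant.
\end{proof}

We fix one such $\Lambda$ for each component $\sL$ without subadjoint members. For a $\CSp(V)$-module $E$, let $E_M$ denote the vector bundle associated with $\Fr(M,D)$. Thus $V_M=D$, the character $\chi$ gives $L$, and $\BT_M=\bigoplus_k\Sym^{2k}D^\vee\otimes L^{\otimes k}$.

\begin{definition}\label{d.admissible}
A \emph{partial connection} on $D$ is a covariant derivative $\nabla_\xi\eta$ defined for local sections $\xi,\eta$ of $D$. It is \emph{admissible} if
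\begin{itemize}
\item[(a)] in local contact frames, its connection form $D\to\mathfrak{gl}(V)$ takes values in $\fcsp(V)$; and
\item[(b)] there is a splitting $s:L\to T_M$ of $\theta$ with
$$\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]-s(\omega(\xi,\eta)).$$
\end{itemize}
\end{definition}

By (a), $\nabla$ induces a partial connection on each $E_M$. The splitting in (b) is determined by $\nabla$, since $\omega$ is surjective.

\begin{lemma}\label{l.admissible}
Admissible partial connections exist locally. If $\nabla$ is admissible, then $\nabla+A$ is admissible if and only if $A$ is a section of $\fp_M$.
\end{lemma}

\begin{proof}
By Darboux's theorem, $(M,D)$ is locally the Heisenberg group with Lie algebra $V\oplus\C\zeta$ and bracket $[u,v]=\sigma(u,v)\zeta$. Declaring the left-invariant sections of $D$ parallel gives an admissible partial connection, with $s(\theta(\zeta))=\zeta$.

Condition (a) holds for $\nabla+A$ exactly when $A$ takes values in $\fcsp(V)_M$. Condition (b) holds for it, with the splitting $s-a$, exactly when $A_\xi\eta-A_\eta\xi=a(\omega(\xi,\eta))$, where $a\in\Hom(L,D)$. These are the conditions defining $\fp$.
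\end{proof}

The next lemma is a standard device in contact geometry; compare \cite{EG}.

\begin{lemma}\label{l.extend}
An admissible partial connection extends uniquely to a principal connection on $\Fr(M,D)$ whose curvature, restricted to $\wedge^2D$, has zero trace with respect to $\omega$.
\end{lemma}

\begin{proof}
Locally, we can extend the connection form from $D$ to $T_M$ with values in $\fcsp(V)$. Any other extension is obtained by adding $B\circ\theta$, where $B$ is a section of $\Hom(L,\fcsp(V)_M)$. This changes the curvature on $\xi,\eta\in D$ by $-B(\omega(\xi,\eta))$. The trace is a section of $\Hom(L,\fcsp(V)_M)$, and it changes by a fixed nonzero multiple of $B$. So there is exactly one local extension with zero trace, and these extensions glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
To a contact frame $f$ at $x$, assign $\psi(f)=f^{-1}(\sC_x)\subset\BP V$. These varieties form a smooth proper family over $\Fr(M,D)$. By the universal property of the Hilbert scheme for analytic families, $\psi$ is holomorphic. Since $\Fr(M,D)$ is connected, we obtain a map to a single component,
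\begin{equation}\label{e.psi}
\psi:\Fr(M,D)\to\sL,\qquad\psi(f\circ g)=g^{-1}\psi(f).
\end{equation}
If some fiber is subadjoint, then $\sC$ is isotrivial by Lemma \ref{l.dichotomy}. Otherwise the same lemma shows that $\sL$ has no subadjoint member, and $\Lambda$ is defined.

The equivariant map $\tau\circ\psi$ is a section $\tau_\sC$ of $\BT_M$. By equivariance of $\rho$ and $\Lambda$, it defines homomorphisms of vector bundles
$$\rho_\sC:\fp_M\to\Hom(D,\BT_M),\qquad\Lambda_\sC:\Hom(D,\BT_M)\to\fp_M,$$
with $\Lambda_\sC\circ\rho_\sC={\rm Id}$. Let $\nabla^0$ be an admissible partial connection on an open set, and let $A$ be a section of $\fp_M$ there. Then $(\nabla^0+A)\tau_\sC=\nabla^0\tau_\sC+\rho_\sC(A)$, so
$$\Lambda_\sC\bigl((\nabla^0+A)\tau_\sC\bigr)=\Lambda_\sC(\nabla^0\tau_\sC)+A.$$
By Lemma \ref{l.admissible}, there is exactly one admissible partial connection $\nabla$ on this open set satisfying
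\begin{equation}\label{e.normal}
\Lambda_\sC(\nabla\tau_\sC)=0,
\end{equation}
namely $\nabla=\nabla^0-\Lambda_\sC(\nabla^0\tau_\sC)$. By uniqueness, these local solutions glue over $M$.

Now $\nabla$ gives the splitting $s$ by Definition \ref{d.admissible} (b), and a principal connection by Lemma \ref{l.extend}. The latter induces connections on $D$ and $L$ for which $\omega$ is parallel. Their direct sum is an affine connection on $T_M=D\oplus s(L)$. An isomorphism of cone structures preserves admissibility, the condition \eqref{e.normal} and the trace condition of Lemma \ref{l.extend}. By uniqueness, it preserves all these objects.
\end{proof}

\begin{remark}
The connection does not in general preserve $\sC$, and it cannot do so unless $\sC$ is isotrivial. When $G^Z$ is not reductive, we do not claim that $\sP$ itself has a principal connection. Corollary \ref{c.iso} (2) is our substitute.
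\end{remark}

\section{Applications}\label{s.appl}

We write $\varpi$ for the $\fcsp(V)$-valued connection form of Theorem \ref{t.main} (2), and $\nabla$ for the affine connection.

\begin{proof}[Proof of Corollary \ref{c.iso}]
(1) Fix a linear projection $p:\fcsp(V)\to\fg^Z$. The form $p\circ\varpi|_\sP$ takes the value $a$ on the fundamental vector field of $a\in\fg^Z$. So its kernel $\sH^+$ is complementary to $T^\pi$. A frame $f\in\sP$ over $x$ identifies $T_{M,x}=D_x\oplus s(L_x)$ with $V\oplus\C$, which gives a $(V\oplus\C)$-valued $1$-form on $\sP$ with kernel $T^\pi$. The two forms together are an absolute parallelism. If $G^Z$ is reductive, we choose $p$ to be $G^Z$-equivariant. Then $p\circ\varpi|_\sP$ is a principal connection.

(2) Let $\sL$ be the component of $Z$. It is affine by Theorem \ref{t.affine}, so the closure $X\subset\sL$ of $\Sp(V)\cdot Z$ contains a unique closed orbit $O$. By Luna's slice theorem \cite{Lu}, there is an equivariant retraction $X\to O$. Let $Z_0$ be the image of $Z$. Then $G^Z\subset G^{Z_0}$, and $G^{Z_0}$ is reductive by Matsushima's criterion, since $O$ is affine. The bundle $\sP\times_{G^Z}G^{Z_0}$ is the subbundle $\sP\cdot G^{Z_0}$ of $\Fr(M,D)$. Restricting $\varpi$ to it and applying a $G^{Z_0}$-equivariant projection onto $\fg^{Z_0}$, we obtain a principal connection.
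\end{proof}

\begin{proof}[Proof of Corollary \ref{c.global}]
(1) The manifold $M\setminus S$ is connected, so \eqref{e.psi} maps the part of $\Fr(M,D)$ over it to one component $\sL$. By Theorem \ref{t.affine}, $\sL$ is a closed subvariety of some $\C^N$. Holomorphic functions extend across analytic sets of codimension at least $2$. So $\psi$ extends uniquely to a map $\Fr(M,D)\to\sL$, which is equivariant by continuity. The pullback of the universal family descends to the required cone structure.

(2) Suppose the conclusion fails. By (1) and Theorem \ref{t.main}, both $T_M$ and $L$ have connections on all of $M$.

If $\nu:\BP^1\to M$ is nonconstant, then $\nu^*T_M$ has a connection. It is flat because the base is a curve, so $\nu^*T_M$ is trivial. This contradicts the existence of the nonzero map $\rd\nu:\sO(2)\to\nu^*T_M$.

If $M$ is compact K\"ahler, the connection on $L$ forces $c_1(L)=0$ in $H^2(M,\mathbb R)$ \cite{At}. So $L^{-1}$ has a flat Hermitian metric and is pseudoeffective. By Demailly's theorem \cite{De}, the kernel of an $L$-valued holomorphic $1$-form is then integrable. This contradicts the contact condition.
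\end{proof}

We end with two local consequences. Call $\sC$ \emph{locally flat} if it is locally isomorphic to a left-invariant Legendrian cone structure on the Heisenberg group.

\begin{proposition}\label{p.local}
Let $\sC$ be a nondegenerate Legendrian cone structure with no subadjoint fiber.
\begin{itemize}
\item[(1)] For every $x\in M$, a germ of an automorphism of $\sC$ fixing $x$ is linear in normal coordinates of $\nabla$, and is determined by its action on $D_x$. The germs at $x$ of infinitesimal automorphisms form a Lie algebra of dimension at most $\dim M+\dim\fg^{\sC_x}$.
\item[(2)] $\sC$ is locally flat if and only if $\nabla\tau_\sC=0$, the curvature of $\nabla$ vanishes, and the torsion of $\nabla$ vanishes on $s(L)\otimes D$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Such a germ preserves $\nabla$, so it commutes with the exponential map at $x$. Its differential preserves $D_x\oplus s(L_x)$, and its action on $L_x$ is determined through $\omega$ by its action on $D_x$. In the same way, an infinitesimal automorphism vanishing at $x$ is determined by its linear part on $D_x$, which lies in $\fg^{\sC_x}$.

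(2) For a left-invariant structure, the connection making left-invariant vector fields parallel is flat and annihilates $\tau_\sC$. So it satisfies \eqref{e.normal} and the condition of Lemma \ref{l.extend}, and it is therefore the natural connection. It has the three stated properties.

Conversely, assume these properties and choose a parallel local contact frame $f$. Put $\xi_u=f(u)$, and define the parallel section $\zeta$ of $s(L)$ by $s(\omega(\xi_u,\xi_v))=\sigma(u,v)\zeta$. Definition \ref{d.admissible} (b) and the torsion condition give $[\xi_u,\xi_v]=\sigma(u,v)\zeta$ and $[\zeta,\xi_u]=0$. So these vector fields identify $M$ locally with the Heisenberg group. Finally, $\tau(\psi(f))$ is constant because $\nabla\tau_\sC=0$, and so $\psi(f)$ is constant by Theorem \ref{t.tau} (2).
\end{proof}

\end{document}
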